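# A short proof of Döbler's theorem on distributional transformations without orthogonality relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döbler showed that the Goldstein–Reinert biased distribution exists without orthogonality assumptions, provided an interpolation polynomial is subtracted from the test function. He then extended this to biasing functions with fewer sign changes than the order of the derivative. We prove both theorems together, at full strength, using Rolle's theorem and dominated convergence. The distribution is defined directly on Borel sets, which makes its absolute continuity immediate.

## 1. The theorem

Fix integers $0\le k\le m$ and real *nodes* $x_1<\dots<x_k$. Write

$$
\omega(x)=\prod_{j=1}^k(x-x_j),\qquad
LF(x)=\sum_{j=1}^kF(x_j)\prod_{i\ne j}\frac{x-x_i}{x_j-x_i},\qquad
TF(x)=\sum_{j=0}^{m-1}F^{(j)}(0)\frac{x^j}{j!}.
$$

Thus $LF$ is the Lagrange interpolant of $F$, of degree less than $k$, and $TF$ is its Taylor polynomial, of degree less than $m$. Empty sums are $0$ and empty products are $1$. Put

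$$
R_F=TF-LTF,\qquad e_n(x)=x^n/n!.
$$

Let $\mathcal F^0$ be the class of bounded Borel functions on $\mathbb R$. For $m\ge1$, let $\mathcal F^m$ consist of all $F\in C^{m-1}(\mathbb R)$ with $F^{(m-1)}$ Lipschitz. Then $F^{(m)}$ exists almost everywhere, and we extend it in any way to a bounded Borel function.

**Theorem (Döbler [2, Theorems 2.1 and 2.7]).** *Suppose that $m-k$ is even. Let $B$ be a Borel function with $B\omega\ge0$ on $\mathbb R$. Let $X$ be a real random variable with $E|B(X)X^j|<\infty$ for $0\le j\le m$ and*

$$
\alpha:=\frac1{k!}E[B(X)\omega(X)]\ne0 .
$$

*If $k=0<m$, assume also that $P(B(X)X\neq0)>0$. Then $\alpha$ and*

$$
\beta:=E\big[B(X)(e_m-Le_m)(X)\big]
$$

*are positive, and there is a unique probability measure $\nu$ on $\mathbb R$ such that*

$$
E\big[B(X)(F-LF-R_F)(X)\big]=\beta\int F^{(m)}\,d\nu
\qquad\text{for all }F\in\mathcal F^m. \tag{1}
$$

*If $m\ge1$, then $\nu$ is absolutely continuous.*

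**The main case is $k=m$.** Here $R_F=0$, because $L$ fixes polynomials of degree less than $m$. Also $e_m-Le_m=\omega/m!$, because both sides have degree $m$, the same leading coefficient and the same $m$ zeros. So $\beta=\alpha$, and for $X^{(B)}\sim\nu$ identity (1) becomes

$$
E\big[B(X)\big(F(X)-LF(X)\big)\big]=\alpha\,E\big[F^{(m)}(X^{(B)})\big].
$$

This is Theorem 2.1 of [2].

The general case is Theorem 2.7 of [2]. There $R_F$ is given by its coefficients, which we recover in Section 4. The extra assumption for $k=0$ is Döbler's condition that the law $\alpha^{-1}B(x)P(X\in dx)$ is not the Dirac measure at $0$.

The hypothesis $B\omega\ge0$ is the form in which [2] uses the assumption that $B$ changes sign at the nodes and is nonnegative to their right. If $B$ vanishes to the right of $x_k$, the wording in [2] formally also allows $B\omega\le0$. In that case $\alpha$ and $\beta$ are negative, and all other conclusions follow by applying the theorem to $-B$.

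## 2. Previous proofs and what is new

Goldstein and Reinert [4] treated the case $k=m$ under the orthogonality relations $E[B(X)X^j]=0$ for $j<m$. They used an explicit construction with independent beta variables. They also sketched an argument through the Riesz representation theorem, as in their construction of the zero bias distribution [3], quoting the required positivity from the theory of Tchebycheff systems.

Without orthogonality, the only proofs I have found in the literature are Döbler's [2].

* **The probabilistic proof for $k=m$** verifies the construction of [4] by induction on $m$, using identities for Lagrange polynomials. A separate conditioning argument gives absolute continuity.
* **The analytic proof for $k=m$** obtains a positive functional on $C_c(\mathbb R)$ from four lemmas. These involve counting zeros, proving that the zeros are simple, a growth estimate at infinity, and a perturbation argument. The proof then applies the Riesz theorem, finds the total mass by a limit, and reaches $\mathcal F^m$ by mollification. Absolute continuity is left to the first proof.
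* **The proof for $k<m$** applies the case $k=m$ to construct an auxiliary second-order transformation. It iterates this transformation $(m-k)/2$ times and keeps track of the intermediate moments.

One could shorten the first proof by quoting the Genocchi–Hermite formula or the B-spline representation of divided differences [1, §9]. However, those formulas already contain the main case for a deterministic $X$, so quoting them only moves the work elsewhere. We need no representation of a divided difference, only its sign.

**What is new here is the proof.** It makes three simplifications.

1. The functional is evaluated on indicator functions, which defines $\nu$ outright. This removes the Riesz theorem, the limit for the total mass, the mollification, and the separate argument for absolute continuity.
2. One Rolle argument, stopped at order $k-1$, replaces the four lemmas. Stopping there allows the $k$-th derivative to be discontinuous, as indicator functions require.
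3. The case $k<m$ is handled in the same proof, by the observation that integrating twice preserves nonnegativity.

The idea of using a positive functional comes from [3, 4, 2], and the uniqueness argument is the usual one from those papers. The lemma below is classical. Its auxiliary function is the one in the textbook proof of Cauchy's interpolation remainder formula (compare [1, §8]). No result from these sources is used in the proof.

## 3. Proof of the theorem

For a locally bounded Borel function $f$, let $If(x)=\int_0^xf(t)\,dt$. Let $I^n$ be the $n$-th iterate of $I$, with $I^0f=f$.

**Lemma.** *Let $g\ge0$ be locally bounded and Borel, and let $G=I^kg$. If $x$ is not a node, then*

$$
c(x):=\frac{G(x)-LG(x)}{\omega(x)}\ge0 .
$$

*The inequality is strict if $k\ge1$ and $g>0$ almost everywhere.*

*Proof.* If $k=0$, then $c=g$. Let $k\ge1$ and fix $x$. The $C^{k-1}$ function

$$
H(t)=G(t)-LG(t)-c(x)\,\omega(t)
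$$

vanishes at the $k+1$ distinct points $x,x_1,\dots,x_k$. By $k-1$ rounds of Rolle's theorem, $H^{(k-1)}$ vanishes at two points $u<v$. Since $H^{(k-1)}(t)=Ig(t)-k!\,c(x)\,t+\text{const}$, subtracting the values at $v$ and $u$ gives

$$
k!\,c(x)\,(v-u)=\int_u^vg(t)\,dt .
$$

Both claims follow. ∎

*Proof of the theorem.* Since $B\omega\ge0$ and $\alpha\ne0$, we have $\alpha>0$. For bounded Borel $f$, define

$$
\Lambda f=E\big[B(X)\,(I^mf-LI^mf)(X)\big]. \tag{2}
$$

**Step 1: continuity.** We have $|I^nf(x)|\le\|f\|_\infty|x|^n/n!$ for every $n$. Hence the integrand in (2) is bounded in absolute value by the integrable variable $C\|f\|_\infty|B(X)|(1+|X|^m)$, where $C$ depends only on $m$ and the nodes. So $\Lambda$ is well defined and linear. If $f_n\to f$ pointwise and $\sup_n\|f_n\|_\infty<\infty$, dominated convergence gives first $I^mf_n\to I^mf$ pointwise and then $\Lambda f_n\to\Lambda f$.

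**Step 2: positivity.** Let $f\ge0$. The operator $I^2h(x)=\int_0^x(x-t)h(t)\,dt$ preserves nonnegativity, for $x$ of either sign. As $m-k$ is even, $g:=I^{m-k}f$ is nonnegative. Apply the lemma to this $g$, for which $G=I^mf$. The integrand in (2) vanishes when $X$ is a node, and otherwise equals $B(X)\omega(X)c(X)\ge0$. Thus $\Lambda f\ge0$.

Moreover, $\Lambda1=\beta$ is strictly positive. For $k=m$ we already know that $\beta=\alpha$. For $1\le k<m$, the function $g=e_{m-k}$ is positive almost everywhere, so $c>0$, while $B(X)\omega(X)>0$ with positive probability. For $k=0<m$, we have $\beta=E[B(X)X^m]/m!>0$ by the extra assumption.

**Step 3: the measure.** For Borel sets $A$, put

$$
\boxed{\ \nu(A)=\Lambda\mathbf 1_A/\beta\ }.
$$

By Step 2, $\nu$ is nonnegative with total mass $1$. By Step 1, it is countably additive. The identity $\Lambda f=\beta\int f\,d\nu$ holds for simple $f$ by linearity, and hence for all bounded Borel $f$ by Step 1.

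For $F\in\mathcal F^m$, integrating $m$ times gives $I^mF^{(m)}=F-TF$. Therefore $\Lambda F^{(m)}$ is the left side of (1), which proves (1).

If $m\ge1$ and $A$ is Lebesgue null, then $I\mathbf 1_A=0$, so $\nu(A)=0$.

**Step 4: uniqueness.** If $f$ is bounded and continuous, then $F=I^mf$ belongs to $\mathcal F^m$ and $F^{(m)}=f$ everywhere. So (1) determines $\int f\,d\nu$ for every such $f$, and hence determines $\nu$. ∎

## 4. Explicit formulas

### The coefficients of $R_F$

We check that $R_F=TF-LTF$ is the polynomial displayed in [2, Theorem 2.7]. It has degree less than $m$ and vanishes when $k=m$. For $k=0$ it equals $TF$, as in [2].

Let $k\ge1$. For large $|x|$, expand

$$
\frac1{\omega(x)}=\prod_{l=1}^k\frac1{x-x_l}=\sum_{l=1}^k\frac1{\omega'(x_l)(x-x_l)}
=\sum_{r\ge0}h_r\,x^{-k-r}.
$$

Inserting geometric series into the product and into the partial fraction sum gives, respectively,

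$$
h_r=\sum_{\substack{n_1,\dots,n_k\ge0\\ n_1+\dots+n_k=r}}x_1^{n_1}\cdots x_k^{n_k}
=\sum_{l=1}^k\frac{x_l^{k+r-1}}{\prod_{s\ne l}(x_l-x_s)} .
$$

With $r=j-i$, these are Döbler's two expressions for his coefficient $a_i^{(j)}$.

The interpolant of a polynomial is its remainder on division by $\omega$. So $R_F/\omega$ is the polynomial part of $TF/\omega$. The polynomial part of $x^n/\omega(x)$ is $0$ for $n<k$, and is $\sum_{i=0}^jh_{j-i}x^i$ for $n=k+j$. Hence

$$
R_F(x)=\omega(x)\sum_{i=0}^{m-k-1}\Bigg(\sum_{j=i}^{m-k-1}\frac{F^{(k+j)}(0)\,h_{j-i}}{(k+j)!}\Bigg)x^i,
$$

which is the formula in [2]. The formula for $\beta$ in [2] is ours with $Le_m$ written out. This accounts for every assertion of both theorems.

### The density

Our proof does not produce the sampling construction of [4], which is not part of the statement of either theorem. It does give the density in closed form for every $m\ge1$. Put

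$$
K_t(x)=\frac{(x-t)^{m-1}}{(m-1)!}\big(\mathbf 1_{\{0<t\le x\}}-\mathbf 1_{\{x<t\le0\}}\big).
$$

Then $I^mf(x)=\int K_t(x)f(t)\,dt$ and $\int|K_t(x)|\,dt=|x|^m/m!$. The moment assumptions therefore justify Fubini's theorem in (2), and

$$
\frac{d\nu}{dt}=\frac1\beta\,E\big[B(X)\,(K_t-LK_t)(X)\big]\qquad\text{for almost every }t.
$$

When $k=m$, one may replace $K_t(x)$ by $(x-t)^{m-1}\mathbf 1_{\{x\ge t\}}/(m-1)!$, since the two differ by a polynomial in $x$ of degree less than $m$. For $k=m=1$ this recovers the density in [2, Remark 2.2(d)]. For $k=m\ge2$ it gives a closed form for the density described recursively in [2, Remark 2.3].

## References

[1] C. de Boor, *Divided differences*, Surveys in Approximation Theory **1** (2005), 46–69. arXiv:math/0502036.

[2] C. Döbler, *Distributional transformations without orthogonality relations*, Journal of Theoretical Probability, doi:10.1007/s10959-015-0646-4. arXiv:1312.6093. Numbering follows the arXiv version.

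[3] L. Goldstein and G. Reinert, *Stein's method and the zero bias transformation with application to simple random sampling*, Annals of Applied Probability **7** (1997), 935–952.

[4] L. Goldstein and G. Reinert, *Distributional transformations, orthogonal polynomials, and Stein characterizations*, Journal of Theoretical Probability **18** (2005), 237–260. arXiv:math/0510240.
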